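\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}

\title{Two-sided kinematic formulas for\\ area measures and support measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinematic formula of Goodey, Hug and Weil for area measures localizes the normal directions on only one of the two intersecting bodies. We remove this restriction. We prove a Principal Kinematic Formula for the support measures of any finite number of convex bodies, each carrying an arbitrary Borel set of support elements. For two bodies, its kernel is a product of three powers of sines. When positions are disregarded, the result is an explicit linear transform of the product of the area measures, and there is a corresponding Crofton Formula. For two bodies, we find all spherical harmonic multipliers of this transform in closed form. This gives the intersectional kinematic formulas for translation invariant Minkowski tensors of every bi-rank.

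\medskip\noindent
{\it Key words:} Principal kinematic formula, Crofton formula, area measures, support measures, Minkowski tensors, spherical harmonics.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 52A22, 52A20, 53C65, 33C20.
\end{abstract}

\section{Introduction}

We work in $\R^d$, $d\ge3$, and write $\K$ for the space of convex bodies with the Hausdorff metric; our general references are \cite{S} and \cite{SW}. For $K\in\K$ and $0\le j\le d-1$, the support measure $\Lambda_j(K,\cdot)$ on $\Sigma=\R^d\times S^{d-1}$ is normalized so that its total mass is the intrinsic volume $V_j(K)$. Its marginals are the curvature measure $\Phi_j(K,\cdot)$ and the renormalized area measure
$$
\Psi_j(K,\cdot)=\binom{d-1}{j}\omega_{d-j}^{-1}\,S_j(K,\cdot),\qquad \omega_n=\frac{2\pi^{n/2}}{\Gamma(n/2)} .
$$
Let $\sigma$ and $\sigma_L$ be the uniform probability measures on $S^{d-1}$ and on the unit sphere of a subspace $L$. We let $\Lambda_d(K,\cdot)$ be the product of Lebesgue measure on $K$ with $\sigma$, and denote its marginals by $\Phi_d(K,\cdot)$ and $\Psi_d(K,\cdot)$. The empty set has zero measures. The Haar measure $\mu$ of the motion group $G_d$ is the product of Lebesgue measure and the Haar probability measure $\nu$ of $SO(d)$. The rotation part of $g\in G_d$ is always called $\rho$, and $g$ acts on $\Sigma$ by $g(x,u)=(gx,\rho u)$.

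Federer's local version \cite{F} of the {\it Principal Kinematic Formula (PKF)} reads
\begin{equation}\label{Fed}
\int_{G_d}\Phi_j(K\cap gM,A\cap gB)\,\mu(dg)=\sum_{k+l=d+j}c_{k,l}\,\Phi_k(K,A)\,\Phi_l(M,B),
\end{equation}
where $j\le k,l\le d$ and
$$
c_{k,l}=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{l+1}2)}{\Gamma(\frac{j+1}2)\Gamma(\frac{d+1}2)} .
$$
It is {\it two-sided}: each body carries its own Borel set. Schneider's formula for the area measures of the sum $K+\rho M$ is two-sided as well (see \cite[Section 4.4]{S}). For area measures of intersections, Goodey, Hug and Weil \cite[Theorem 3.2]{GHW} proved the one-sided formula
\begin{equation}\label{GHW}
\int_{G_d}\Psi_j(K\cap gM,A)\,\mu(dg)=\sum_{k+l=d+j}c_{k,l}\,[U_{k,l}\Psi_k(K,\cdot)](A)\,V_l(M),
\end{equation}
for $1\le j\le d-1$, together with the corresponding {\it Crofton Formula (CF)}. For $j<k<d$, the operator $U_{k,l}$ is a multiple of $I_jI_{d-k}I^*$, where the $I_p$ are spherical Fourier transforms and $I^*$ is the reflection.

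Several results go beyond \eqref{GHW}. Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} described the convolution kernel belonging to hyperplane sections. Hug and Weis \cite{HW1} localized the position on both bodies and admitted polynomial weights in the normal. In their formulas the normal is still seen from the fixed body only, and the moving body enters through its curvature measures. Bernig and Hug \cite{BH} studied global two-sided integrals with polynomial weights, that is, kinematic formulas for Minkowski tensors. They gave an algebraic procedure which applies to any given bi-rank, and explicit results for the bi-ranks $(2,2)$, $(3,2)$ and $(3,3)$. Finally, Glasauer \cite{Gl} has a two-sided formula for support measures. It replaces intersection by a special operation on sets of support elements and, as explained in \cite{GHW}, does not yield formulas for area measures.

We shall prove the two-sided formula for support measures with ordinary intersections. For Borel sets $\eta,\zeta\subset\Sigma$, it states that
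\begin{align}
\int_{G_d}&\Lambda_j(K\cap gM,\eta\cap g\zeta)\,\mu(dg)=\Lambda_j(K,\eta)\Lambda_d(M,\zeta)+\Lambda_d(K,\eta)\Lambda_j(M,\zeta)\nonumber\\
&+\sum_{\substack{k+l=d+j\\ j<k<d}}c_{k,l}\int_0^\pi\!\!\int_0^\pi p_{k,l}(\alpha,\beta)\,\Lambda_k^\alpha(K,\eta)\,\Lambda_l^\beta(M,\zeta)\,d\alpha\,d\beta .\label{main1}
\end{align}
Here $\Lambda_k^\alpha$ arises from $\Lambda_k$ by tilting the normals through the angle $\alpha$, and $p_{k,l}$ is the probability density given by
\begin{equation}\label{dens}
p_{k,l}(\alpha,\beta)=Z_{k,l}^{-1}\,{\bf 1}\{\alpha+\beta<\pi\}\,\sin^{j+1}(\alpha+\beta)\,\sin^{k-j-1}\!\alpha\,\sin^{l-j-1}\!\beta ,
\end{equation}
with a normalizing constant $Z_{k,l}$. The tilting depends on directions of curvature, but this dependence disappears when positions are integrated out. We thus obtain the analogue of \eqref{Fed} for area measures,
\begin{equation}\label{main2}
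\int_{G_d}\Psi_j(K\cap gM,A\cap\rho B)\,\mu(dg)=\sum_{k+l=d+j}c_{k,l}\,\big[T_{k,l}\big(\Psi_k(K,\cdot)\otimes\Psi_l(M,\cdot)\big)\big](A\times B),
\end{equation}
with explicit weak$^*$ continuous linear operators $T_{k,l}$ on the finite signed measures on $S^{d-1}\times S^{d-1}$. Formula \eqref{GHW} is the case $B=S^{d-1}$.

Formula \eqref{main1} is proved in Section 2, and \eqref{main2} in Section 3, both for any number of bodies. Section 3 also contains a two-sided CF. Special cases and variations are discussed in Section 4. In Section 5, we compute the multipliers of $T_{k,l}$ and compare them with the results of \cite{GHW} and \cite{BH}.

\section{A kinematic formula for support measures}

We begin by defining the tilted measures. For a polytope $P$, let $\F_k(P)$ be the set of its $k$-faces. For a face $F$, we denote by $L(F)$ its direction space, by $\Pi_F$ the orthogonal projection onto $L(F)$ and by $N(F)$ the normal cone of $P$ at $F$, and we put $n(F)=N(F)\cap S^{d-1}$. Integrals over faces and over $n(F)$ refer to the Hausdorff measure of the appropriate dimension. For $k\le d-1$, we have
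$$
\Lambda_k(P,\eta)=\frac1{\omega_{d-k}}\sum_{F\in\F_k(P)}\int_F\int_{n(F)}{\bf 1}_\eta(x,u)\,du\,dx .
$$
Multiplying the summand of $F$ by $\Pi_F$ gives a matrix-valued measure $Q_k(P,\cdot)$. Hug and Schneider \cite{HS} proved that $Q_k$ has a weakly continuous extension to $\K$; it is a multiple of their $\phi_k^{0,0,1}$.

For orthogonal unit vectors $u,e$, put $u_\alpha(e)=(\cos\alpha)u+(\sin\alpha)e$. For $1\le k\le d-1$, $0<\alpha<\pi$ and $K\in\K$, we define $\Lambda_k^\alpha(K,\cdot)$ by
$$
\int f\,d\Lambda_k^\alpha(K,\cdot)=\frac{d-1}k\int_\Sigma\Big\langle\int f(x,u_\alpha(e))\,ee^{\top}\sigma_{u^\perp}(de),\,Q_k(K,d(x,u))\Big\rangle
$$
for continuous $f$, with the trace inner product of matrices. For a polytope $P$, the right side is
\begin{equation}\label{tilt}
\frac{d-1}{k\,\omega_{d-k}}\sum_{F\in\F_k(P)}\int_F\int_{n(F)}\int f(x,u_\alpha(e))\,\|\Pi_Fe\|^2\,\sigma_{u^\perp}(de)\,du\,dx .
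\end{equation}
The measure $\Lambda_k^\alpha(K,\cdot)$ is weakly continuous in $K$ and in $\alpha$. Since the mean of $\|\Pi_Fe\|^2$ is $k/(d-1)$, it is a nonnegative measure with first marginal $\Phi_k(K,\cdot)$. We also put $\Lambda_k^0=\Lambda_k$ for $0\le k\le d$.

Now fix $r\ge2$ and $0\le j\le d-1$. Sums over $\bk$ extend over all $\bk=(k_1,\dots,k_r)\in\{j,\dots,d\}^r$ with $\sum_i(d-k_i)=d-j$. Throughout, $g_1$ is the identity, and integration over $G_d^{r-1}$ refers to $(g_2,\dots,g_r)$. The iterated PKF for intrinsic volumes \cite[Section 5.1]{SW} is
\begin{equation}\label{iter}
\int_{G_d^{r-1}}V_j\Big(\bigcap_{i=1}^rg_iK_i\Big)d\mu^{r-1}=\sum_\bk c_\bk\prod_{i=1}^rV_{k_i}(K_i),\qquad
c_\bk=\frac{\prod_i\Gamma(\frac{k_i+1}2)}{\Gamma(\frac{j+1}2)\Gamma(\frac{d+1}2)^{r-1}} .
\end{equation}

To each $\bk$ we attach a probability measure $\PP_\bk$ on $[0,\pi)^r$. Let $I=\{i:k_i<d\}$. If $|I|=1$, then $\PP_\bk$ is the point mass at the origin. If $|I|\ge2$, then $k_i\ge j+1$ for all $i$. In this case, take random vectors $x_i\in\R^d$, $i\in I$, with joint density proportional to
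\begin{equation}\label{law}
\Big\|\bigwedge_{i\in I}x_i\Big\|^2e^{-\|z\|^2}\prod_{i\in I}\|x_i\|^{-k_i-2},\qquad z=\sum_{i\in I}x_i .
\end{equation}
(The proof below shows that this function is integrable.) Then $\PP_\bk$ is the distribution of $(\alpha_1,\dots,\alpha_r)$, where $\alpha_i$ is the angle between $x_i$ and $z$ for $i\in I$, and $\alpha_i=0$ otherwise.

\begin{theorem}\label{thmsupp}
For $K_1,\dots,K_r\in\K$ and Borel sets $\eta_1,\dots,\eta_r\subset\Sigma$,
\begin{equation}\label{supp}
\int_{G_d^{r-1}}\Lambda_j\Big(\bigcap_{i=1}^rg_iK_i,\bigcap_{i=1}^rg_i\eta_i\Big)d\mu^{r-1}
=\sum_\bk c_\bk\int\prod_{i=1}^r\Lambda_{k_i}^{\alpha_i}(K_i,\eta_i)\,\PP_\bk(d\alpha).
\end{equation}
If $r=2$ and $j<k<d$, then $\PP_{k,l}$ has the density \eqref{dens}. In particular, \eqref{main1} holds.
\end{theorem}

As in \cite{HW1}, we integrate the translative formula for polytopes over the rotations. The integration is made tractable here by conditioning on the normal of the intersection as it is seen from each of the bodies.

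\begin{proof}
For continuous $f_1,\dots,f_r\ge0$ on $\Sigma$, we consider
$$
\mathcal I=\int_{G_d^{r-1}}\int_\Sigma\prod_{i=1}^rf_i(g_i^{-1}(x,w))\,\Lambda_j\Big(\bigcap_{i=1}^rg_iK_i,d(x,w)\Big)\,d\mu^{r-1}.
$$
Assume first that the $K_i$ are polytopes. For faces $F_i\in\F_{k_i}(K_i)$, let $[F_1,\dots,F_r]$ be the $(d-j)$-volume of the parallelepiped spanned by orthonormal bases of the spaces $L(F_i)^\perp$. The iterated translative formula (see \cite[Sections 1 and 3]{HR}) says that, for Borel functions $\varphi\ge0$ and with $z_1=0$,
\begin{align*}
&\int_{(\R^d)^{r-1}}\int_\Sigma\varphi(x-z_1,\dots,x-z_r,w)\,\Lambda_j\Big(\bigcap_i(K_i+z_i),d(x,w)\Big)\,dz_2\cdots dz_r\\
&\quad=\frac1{\omega_{d-j}}\sum_\bk\sum_{F_i\in\F_{k_i}(K_i)}[F_1,\dots,F_r]\int_{F_1\times\dots\times F_r}\int_{S^{d-1}\cap\sum N(F_i)}\varphi(y,w)\,dw\,dy .
\end{align*}
We apply this to $K_1,\rho_2K_2,\dots,\rho_rK_r$ and integrate over the rotations. By invariance of $\nu$, an additional rotation $\rho_1$ may be inserted. Hence $\omega_{d-j}\mathcal I$ is the sum, over all $\bk$ and all faces, of the integrals over $y\in F_1\times\dots\times F_r$ of
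$$
J=\int_{SO(d)^r}[\rho_1F_1,\dots,\rho_rF_r]\int_{S^{d-1}\cap\sum\rho_iN(F_i)}\prod_if_i(y_i,\rho_i^{-1}w)\,dw\,d\nu^r .
$$

If $k_i=d$, then $\rho_i$ occurs only in the argument of $f_i$, and we obtain the factor $\int f_i\,d\Lambda_d(K_i,\cdot)$. If only one index is left after removing all such $i$, it contributes $\int f_i\,d\Lambda_j(K_i,\cdot)$. So it suffices to treat the case where $r\ge2$ and $1\le k_i\le d-1$ for all $i$. Then $r\le d-j$. Below, $C$ denotes varying positive constants depending only on $d$ and $\bk$.

We write the spherical integral in $J$ as an integral over the cone $\sum\rho_iN(F_i)$ with weight $e^{-\|z\|^2}$. The addition map from $\prod\rho_iN(F_i)$ to this cone has Jacobian $[\rho_1F_1,\dots,\rho_rF_r]$. With polar coordinates $t_iu_i$ in $N(F_i)$, we get
\begin{equation}\label{J}
J=C\int_{\prod n(F_i)}\int_{(0,\infty)^r}\prod_it_i^{d-k_i-1}\;
{\mathbb E}\Big([\rho_1F_1,\dots,\rho_rF_r]^2e^{-\|z\|^2}\prod_if_i(y_i,\rho_i^{-1}w)\Big)\,dt\,du .
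\end{equation}
Here the $\rho_i$ are independent uniform random rotations, $z=\sum t_i\rho_iu_i$ and $w=z/\|z\|$.

Fix the $u_i$ and $t_i$. The vectors $a_i=\rho_iu_i$ are independent and uniform on $S^{d-1}$, hence almost surely linearly independent. We condition on them. This fixes $z$ and $w$, the angles $\alpha_i\in(0,\pi)$ between $a_i$ and $w$, and the unit vectors $b_i\perp a_i$ with $w=(\cos\alpha_i)a_i+(\sin\alpha_i)b_i$. The vectors $e_i=\rho_i^{-1}b_i$ are then independent with distributions $\sigma_{u_i^\perp}$, and
$$
\rho_i^{-1}w=(u_i)_{\alpha_i}(e_i).
$$
We now condition on the $e_i$ as well. The rotations remain independent, $\rho_i$ maps $\{u_i,e_i\}^\perp$ onto $H_i=\{a_i,w\}^\perp$, and its distribution is invariant under left multiplication by $SO(H_i)$. The only quantity in \eqref{J} which is still random is the determinant.

Let $\xi_i$ be a unit simple $(d-k_i-1)$-vector representing $L(F_i)^\perp\cap u_i^\perp$, and let $V=\{a_1,\dots,a_r\}^\perp$. Denoting the orthogonal projection of multivectors by a vertical bar, we have
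$$
[\rho_1F_1,\dots,\rho_rF_r]=\|a_1\wedge\dots\wedge a_r\|\,\Big\|\bigwedge_i(\rho_i\xi_i|V)\Big\| .
$$
Since $w$ lies in the span of the $a_i$, we have $V\subset H_i$. So $\rho_i\xi_i$ may first be projected to $H_i$. The result is a simple multivector with squared norm
$$
\|\xi_i|\{u_i,e_i\}^\perp\|^2=1-\|e_i|(L(F_i)^\perp\cap u_i^\perp)\|^2=\|\Pi_{F_i}e_i\|^2 .
$$
Thus $\rho_i\xi_i|H_i=\|\Pi_{F_i}e_i\|\,\zeta_i$, where the $\zeta_i$ can be taken as independent unit simple multivectors representing uniformly distributed $(d-k_i-1)$-subspaces of the $H_i$.

Any two $(d-2)$-spaces containing $V$ are related by an isometry which fixes $V$ pointwise. Therefore the distribution of $\zeta_i|V$, up to sign, does not depend on the position of $H_i$, and the mean of $\|\bigwedge_i(\zeta_i|V)\|^2$ depends only on $d$ and $\bk$. It is positive, because the degrees of the $\zeta_i$ add up to $d-j-r\le\dim V$. We conclude that the conditional mean of the squared determinant is
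$$
C\,\|a_1\wedge\dots\wedge a_r\|^2\prod_i\|\Pi_{F_i}e_i\|^2 .
$$
We insert this into \eqref{J} and put $x_i=t_ia_i$. The measure
$$
\|a_1\wedge\dots\wedge a_r\|^2e^{-\|z\|^2}\prod_it_i^{d-k_i-1}\,dt_i\,\sigma(da_i)
$$
then becomes a multiple of the measure $m_\bk$ with Lebesgue density \eqref{law}. By \eqref{tilt}, the total contribution of $\bk$ to $\mathcal I$ is
$$
C\int\prod_i\Big(\int f_i\,d\Lambda_{k_i}^{\alpha_i}(K_i,\cdot)\Big)\,dm_\bk .
$$
For $f_i\equiv1$, we have $\mathcal I<\infty$, so $m_\bk$ is finite. Hence, for polytopes,
\begin{equation}\label{cont}
\mathcal I=\sum_\bk \tilde c_\bk\int\prod_i\Big(\int f_i\,d\Lambda_{k_i}^{\alpha_i}(K_i,\cdot)\Big)\,\PP_\bk(d\alpha)
\end{equation}
with constants $\tilde c_\bk$ depending only on $d$ and $\bk$. Taking $f_i\equiv1$, dilating the bodies separately and comparing with \eqref{iter}, we find $\tilde c_\bk=c_\bk$.

We next approximate general bodies by polytopes. The right side of \eqref{cont} converges by weak continuity and bounded convergence. For almost all $(g_2,\dots,g_r)$, no $g_iK_i$ touches the intersection of the preceding bodies. At such motions, the intersection depends continuously on the bodies and the motions (see \cite[Theorem 1.8.10 and Section 4.4]{S}). So the inner integral in $\mathcal I$ is almost everywhere continuous, and it converges almost everywhere under the approximation. It is uniformly bounded and vanishes outside a fixed compact set of motions. Thus \eqref{cont} holds on $\K$. The usual monotone class argument gives the measurability of the integrands in \eqref{supp} and the formula itself.

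Finally, let $r=2$ and $j<k<d$, and let $\theta$ be the angle between $x_1$ and $x_2$. By \eqref{law}, the density of $(t_1,t_2,\theta)$ is proportional to $t_1^{d-k-1}t_2^{d-l-1}e^{-R^2}\sin^d\theta$, where $R=\|z\|$. With $(\alpha,\beta)=(\alpha_1,\alpha_2)$, we have $\theta=\alpha+\beta$ and
$$
t_1=\frac{R\sin\beta}{\sin\theta},\qquad t_2=\frac{R\sin\alpha}{\sin\theta},\qquad dt_1\,dt_2\,d\theta=\frac{R\,dR\,d\alpha\,d\beta}{\sin\theta}.
$$
Since $d-k=l-j$ and $d-l=k-j$, integration over $R$ yields \eqref{dens}.
\end{proof}

\section{The kinematic formulas for area measures}

In this section, we show that the second marginal of $\Lambda_k^\alpha(K,\cdot)$ is a linear transform of the area measure, and we deduce the PKF and the CF. For $f\in C(S^{d-1})$, let
$$
(M_\alpha f)(u)=\int f(u_\alpha(e))\,\sigma_{u^\perp}(de)
$$
be the spherical mean. For $1\le k\le d-1$ and $0<\alpha<\pi$, we put
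\begin{equation}\label{R}
R_k^\alpha=\frac{d-1}k\Big(M_\alpha-\frac{d-1-k}{\sin^{d-1}\alpha}\int_{\alpha_*}^\alpha\cos\theta\,\sin^{d-2}\theta\,M_\theta\,d\theta\Big),
\end{equation}
where $\alpha_*=0$ if $\alpha\le\pi/2$ and $\alpha_*=\pi$ otherwise. For $0\le k\le d$, we let $R_k^0$ be the identity. The operators $R_k^\alpha$ commute with rotations and fix the constant functions. The integral in \eqref{R} has norm at most $(d-1)^{-1}\sin^{d-1}\alpha$, so $\|R_k^\alpha\|\le 2d$. Operators on continuous functions act on measures by duality.

\begin{lemma}\label{lem}
For $K\in\K$, $1\le k\le d-1$ and $0<\alpha<\pi$, we have
$$
\Lambda_k^\alpha(K,\R^d\times\cdot)=R_k^\alpha\Psi_k(K,\cdot).
$$
\end{lemma}

The key identity \eqref{div} below is a form of a relation due to McMullen \cite{McM}. Hug and Weis \cite{HW2} used that relation for the same purpose in the case of polynomial weights.

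\begin{proof}
By weak continuity, we may assume that $K$ is a polytope. Let $w\in S^{d-1}$ and $\chi\in C^\infty([-1,1])$, and write $s=\langle u,w\rangle$. We claim that
\begin{equation}\label{div}
\sum_{F\in\F_k(K)}V_k(F)\int_{n(F)}\Big(\big(1-s^2-\|\Pi_Fw\|^2\big)\chi'(s)-(d-1-k)\,s\,\chi(s)\Big)\,du=0 .
\end{equation}
For $k=d-1$, the integrand vanishes. Let $k\le d-2$. On the unit sphere of $L(F)^\perp$, the function $s$ has gradient $\nabla s=w-\Pi_Fw-su$ and Laplacian $-(d-1-k)s$. Hence the integrand is the divergence of $\chi(s)\nabla s$ on this sphere.

The relative boundary of $n(F)$ consists of the sets $n(G)$, where $G\in\F_{k+1}(K)$ and $G\supset F$. Along $n(G)$, the outer conormal is $-v_{G,F}$, where $v_{G,F}\in L(G)$ is the outer unit normal of $G$ at its facet $F$. By the divergence theorem, the left side of \eqref{div} equals
$$
-\sum_{G\in\F_{k+1}(K)}\Big\langle w,\sum_{F\in\F_k(G)}V_k(F)\,v_{G,F}\Big\rangle\int_{n(G)}\chi(s)\,du .
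$$
The inner sums vanish by Minkowski's relation, which proves \eqref{div}.

Now fix $\alpha_*\in\{0,\pi\}$ and $\phi\in C_c^\infty(0,\pi)$, and define $\chi$ by
$$
\chi(\cos\theta)=\int_\theta^{\pi-\alpha_*}\phi(\alpha)\sin^{1-d}\alpha\,d\alpha .
$$
This function is smooth and constant near $\pm1$, and $\chi'(\cos\theta)=\phi(\theta)\sin^{-d}\theta$. We multiply \eqref{div} by $f(w)$, where $f\in C(S^{d-1})$, and integrate over $w$. In the polar coordinates $w=u_\theta(e)$, the surface element is $\omega_{d-1}\sin^{d-2}\theta\,d\theta\,\sigma_{u^\perp}(de)$, and $\|\Pi_Fw\|=\sin\theta\,\|\Pi_Fe\|$. Using \eqref{tilt}, we obtain
\begin{align*}
&\frac k{d-1}\int_0^\pi\phi(\alpha)\int f(w)\,\Lambda_k^\alpha(K,d(x,w))\,d\alpha\\
&\quad=\int\int_0^\pi\big(\phi(\theta)-(d-1-k)\cos\theta\,\sin^{d-2}\theta\,\chi(\cos\theta)\big)(M_\theta f)(u)\,d\theta\,\Psi_k(K,du).
\end{align*}
By Fubini's theorem, the right side is $\frac k{d-1}\int_0^\pi\phi(\alpha)\int R_k^\alpha f\,d\Psi_k(K,\cdot)\,d\alpha$, where \eqref{R} is read with the fixed value of $\alpha_*$. On both sides, $\phi$ is integrated against a continuous function of $\alpha$. These two functions therefore coincide on $(0,\pi)$, for either choice of $\alpha_*$.
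\end{proof}

Letting the $i$th factor act on the $i$th variable, we now define
\begin{equation}\label{T}
T_\bk=\int R_{k_1}^{\alpha_1}\otimes\dots\otimes R_{k_r}^{\alpha_r}\;\PP_\bk(d\alpha).
\end{equation}
This is a bounded operator on $C((S^{d-1})^r)$, so its action on finite signed measures is weak$^*$ continuous. For two bodies, $T_{j,d}$ and $T_{d,j}$ are the identity, and
$$
T_{k,l}=\int_0^\pi\!\!\int_0^\pi p_{k,l}(\alpha,\beta)\,R_k^\alpha\otimes R_l^\beta\,d\alpha\,d\beta\qquad\text{for }j<k<d .
$$

\begin{theorem}\label{thmarea}
For $0\le j\le d-1$, $K_1,\dots,K_r\in\K$ and Borel sets $A_1,\dots,A_r\subset S^{d-1}$,
$$
\int_{G_d^{r-1}}\Psi_j\Big(\bigcap_{i=1}^rg_iK_i,\bigcap_{i=1}^r\rho_iA_i\Big)d\mu^{r-1}
=\sum_\bk c_\bk\Big[T_\bk\bigotimes_{i=1}^r\Psi_{k_i}(K_i,\cdot)\Big](A_1\times\dots\times A_r).
$$
In particular, \eqref{main2} holds.
\end{theorem}

\begin{proof}
Choose $\eta_i=\R^d\times A_i$ in Theorem \ref{thmsupp} and apply Lemma \ref{lem} to each factor with $\alpha_i>0$.
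\end{proof}

In the two-sided CF, the second Borel set moves with the flat. It can be used, for instance, to prescribe the angle between the normal and the flat.

\begin{theorem}\label{thmcrof}
Let $0\le j<q<d$ and $k=d+j-q$, and let $L$ be a $q$-dimensional linear subspace. For $K\in\K$ and Borel sets $A,B\subset S^{d-1}$,
\begin{align*}
\int_{SO(d)}\int_{L^\perp}&\Psi_j\big(K\cap\rho(L+z),A\cap\rho B\big)\,dz\,\nu(d\rho)\\
&=c_{k,q}\,\big[T_{k,q}\big(\Psi_k(K,\cdot)\otimes\sigma_{L^\perp}\big)\big](A\times B).
\end{align*}
\end{theorem}

\begin{proof}
Let $W\subset L$ be a $q$-dimensional unit cube. We use \eqref{main1} with $M=W$, $\eta=\R^d\times A$ and $\zeta=\relint W\times B$. Since support measures are locally determined, $K\cap gW$ can be replaced by $K\cap gL$ on the left. Write $gx=\rho(x+z+z')$ with $z\in L^\perp$ and $z'\in L$. For each point of $\rho(L+z)$, the set of $z'$ for which it lies in $g\relint W$ has measure one. So integration over $z'$ produces the left side of the assertion.

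On the right, only the term $l=q$ gives mass to $\relint W\times S^{d-1}$, and $\Lambda_q^\beta(W,\cdot)$ is concentrated on this set. Since $\Psi_q(W,\cdot)=\sigma_{L^\perp}$, Lemma \ref{lem} completes the proof.
\end{proof}

\section{Special cases and variations}

The following remarks relate the formulas to earlier ones and extend them in two directions.

\begin{rem}
If $\eta$ and $\zeta$ restrict only the position, then \eqref{main1} reduces to \eqref{Fed}, because tilting preserves the first marginal. If only $\zeta$ is of this type, then $M$ enters through its curvature measures, and $K$ through $\Lambda_k$ and $Q_k$. Taking moments in the normal then leads to the integrals of tensorial curvature measures evaluated in \cite{HW1}.
\end{rem}

\begin{rem}
For $1\le k\le d-2$, Lemma \ref{lem} has no version which is local in the position. More precisely, there is no weak$^*$ continuous linear operator mapping $\Lambda_k(K,D\times\cdot)$ to $\Lambda_k^\alpha(K,D\times\cdot)$ for all $K$ and all Borel sets $D$. To see this, let $D$ be the relative interior of a $k$-face $F$ of a polytope, keep $F$ fixed and let $n(F)$ shrink to a point $u$. After normalization, the first measure tends to the point mass at $u$. By \eqref{tilt}, the second tends to a measure which depends on the choice of $L(F)\subset u^\perp$.
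\end{rem}

\begin{rem}
For polytopes, Hug and Weis \cite{HW1} also admit weights depending on the direction space $E$ of the $j$-face of the intersection. Our proof gives a two-sided version of this, in which $f_i$ has $\rho_i^{-1}E$ as a third argument. In the situation of \eqref{J}, we have $E=\bigcap\rho_iL(F_i)$ and $\rho_i^{-1}E\subset L(F_i)\cap e_i^\perp$. Multiplying $\rho_i$ on the right by a rotation of $L(F_i)\cap e_i^\perp$ changes neither its conditional distribution, nor the determinant, nor $E$. So, under the conditional distribution weighted by the squared determinant, the spaces $\rho_i^{-1}E$ are independent and uniform in these subspaces.

Hence \eqref{cont} remains true if, in \eqref{tilt}, the third argument is averaged over the $j$-subspaces of $L(F)\cap e^\perp$. In the untilted factors, it is equal to $L(F)$ for $\Lambda_j$, and it is averaged over the $j$-subspaces of $u^\perp$ for $\Lambda_d$.
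\end{rem}

\begin{rem}
Let $\Psi_j'(K\cap E,\cdot)$ be the area measure computed inside the $q$-flat $E$, viewed as a measure on $S^{d-1}$. Its Crofton integral was expressed through curvatures by Rataj \cite{R}; see also \cite[Remark 4.4]{GHW}, and \cite{HW3} for polynomial weights. With the notation of Theorem \ref{thmcrof}, it is the following transform of the area measure:
$$
\int_{SO(d)}\int_{L^\perp}\Psi_j'(K\cap\rho(L+z),\cdot)\,dz\,\nu(d\rho)=c_{k,q}\int_0^{\pi/2}p'(\alpha)\,R_k^\alpha\Psi_k(K,\cdot)\,d\alpha ,
$$
where $p'$ is the probability density proportional to $\cos^{j+1}\alpha\,\sin^{k-j-1}\alpha$.

Indeed, for a body parallel to $L$, the normal cones split off $L^\perp$. So $\Psi_j$ is the image of $\Psi_j'\otimes\vartheta\otimes\sigma_{L^\perp}$ under $(u,t,e)\mapsto u_t(e)$, for a fixed probability measure $\vartheta$ with positive density on $(0,\pi/2)$. Apply Theorem \ref{thmcrof} with $B=\{w:\|w|L^\perp\|<\sin\eps\}$, divide by $\vartheta((0,\eps))$ and let $\eps\to0$. The left side converges weakly to the integral above, and its total mass is always $c_{k,q}V_k(K)$. On the right, the factor $(R_q^\beta\sigma_{L^\perp})(B)=\Lambda_q^\beta(W,\R^d\times B)$ is nonnegative and vanishes unless $|\beta-\pi/2|<\eps$. Since $p_{k,q}$ is continuous, the limiting weight of $\alpha$ is proportional to $p_{k,q}(\alpha,\pi/2)$, and the total mass determines the constant.
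\end{rem}

\section{Spectral aspects}

We now diagonalize $T_{k,l}$ for $0\le j<k<d$ and $l=d+j-k$. Let $H_m^d$ be the space of spherical harmonics of degree $m$. On this space, $M_\alpha$ is multiplication by $P_m(\cos\alpha)$, where $P_m$ is the Legendre polynomial of dimension $d$. Hence $T_{k,l}$ acts on $H_m^d\otimes H_n^d$ as multiplication by a number $t_{m,n}$, and $t_{0,0}=1$.

Area measures annihilate $H_1^d$, so we may assume $m,n\ne1$. These degrees have unique representations
$$
m=2a+\eps,\qquad n=2b+\delta,\qquad a,b\in{\mathbb N}_0,\quad\eps,\delta\in\{0,3\}.
$$
We write $(x)_s=x(x+1)\cdots(x+s-1)$, and we put
$$
\kappa=\frac{d+1}2,\qquad\gamma=\frac{d-j+\eps+\delta}2,\qquad
\ell_m(k)=\frac{\Gamma(\frac k2)\,\Gamma(\frac{d-k+m}2)}{\Gamma(\frac{d-k}2)\,\Gamma(\frac{k+m}2)},
$$
$$
w_s=\frac{(\gamma-\kappa)_s(\gamma)_{2s}}{s!\,(\kappa)_s(\gamma+s-1)_s},\qquad
X_s(a,\eps,\delta)=\frac{(-a)_s\,(a+\eps+\frac d2-1)_s\,(\frac{j+\eps-\delta}2)_{a-s}}{(\gamma)_{a+s}} .
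$$
As usual, $1/\Gamma$ vanishes at the nonpositive integers.

\begin{theorem}\label{thmmult}
For $m,n\neq1$, we have
\begin{equation}\label{mult}
t_{m,n}=\ell_m(k)\,\ell_n(l)\,\frac{\Gamma(\frac{j+3}2)\,\Gamma(\frac{d-j}2)}{\Gamma(\frac{j+3-\eps-\delta}2)\,\Gamma(\gamma)}
\sum_{s=0}^{\min\{a,b\}}w_s\,X_s(a,\eps,\delta)\,X_s(b,\delta,\eps).
\end{equation}
\end{theorem}

\begin{proof}
We first determine the eigenvalue of $R_k^\alpha$ on $H_m^d$. The hypergeometric representation of the Legendre polynomials is
$$
P_m(\cos\theta)=\begin{cases}{}_2F_1\big(-a,a+\frac d2-1;\frac{d-1}2;\sin^2\theta\big),&\eps=0,\\[3pt]
\cos\theta\;{}_2F_1\big(-a-1,a+\frac d2+1;\frac{d-1}2;\sin^2\theta\big),&\eps=3.\end{cases}
$$
Let $h_i$ be the coefficient of $\sin^{2i}\theta$ in the respective series, and put
$$
e_i=\frac{(-a)_i(a+\eps+\frac d2-1)_i}{(\kappa)_i\,i!},\qquad e_{-1}=0 .
$$
Then $(d-1)h_i$ equals $(d-1+2i)e_i$ if $\eps=0$, and $(d-1+2i)e_i-(d+2i)e_{i-1}$ if $\eps=3$. In both cases, this says that
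$$
(d-1)\cos\theta\,\sin^{d-2}\theta\,P_m(\cos\theta)=\frac d{d\theta}\sum_{i=0}^ae_i\cos^\eps\theta\,\sin^{d-1+2i}\theta .
$$
By \eqref{R}, the eigenvalue is therefore
$$
\frac1k\sum_{i=0}^ae_i\sin^{2i}\alpha\,\big((k+2i)\cos^\eps\alpha-\eps\cos\alpha\sin^2\alpha\big).
$$
The same holds for $R_l^\beta$ on $H_n^d$, with coefficients $e'_{i'}$ formed from $b$ and $\delta$.

Substitute $x=\cot\alpha$ and $y=\cot\beta$. Since $\sin(\alpha+\beta)=(x+y)\sin\alpha\sin\beta$, we have
$$
Z_{k,l}\,p_{k,l}(\alpha,\beta)\,d\alpha\,d\beta=(x+y)_+^{j+1}\sin^{k+2}\alpha\,\sin^{l+2}\beta\,dx\,dy .
$$
Consequently,
\begin{equation}\label{N}
kl\,Z_{k,l}\,t_{m,n}=\sum_{i=0}^a\sum_{i'=0}^be_ie'_{i'}\iint(x+y)_+^{j+1}\varphi_{k+2i,\eps}(x)\,\varphi_{l+2i',\delta}(y)\,dx\,dy,
\end{equation}
where
\begin{align*}
\varphi_{p,\eps}(x)&=\sin^{p+2}\alpha\,\big(p\cos^\eps\alpha-\eps\cos\alpha\sin^2\alpha\big)\\
&=\frac2{\Gamma(\frac{p+\eps}2)}\int_0^\infty\tau^{(p-\eps)/2}e^{-\tau}\big(-\tfrac12\partial_x\big)^\eps e^{-\tau x^2}\,d\tau .
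\end{align*}
The last equality follows from Euler's integral, using $1+x^2=\sin^{-2}\alpha$ and $(-\frac12\partial_x)^3e^{-\tau x^2}=(\tau^3x^3-\frac32\tau^2x)e^{-\tau x^2}$.

The convolution of $e^{-\tau x^2}$ and $e^{-\upsilon x^2}$ is $\pi(\tau\upsilon)^{-1/2}\psi(x)$, where $\psi(x)=(\pi v)^{-1/2}e^{-x^2/v}$ and $v=\tau^{-1}+\upsilon^{-1}$. For $N\in{\mathbb N}_0$, we have
$$
\int_0^\infty x^c\big(-\tfrac12\partial_x\big)^N\psi(x)\,dx=\frac{\Gamma(c+1)}{2^{c+1}\Gamma(\frac{c-N}2+1)}\,v^{(c-N)/2}.
$$
For $c>N$, this follows from partial integration and the duplication formula, and it extends analytically to $c>-1$. We use it with $c=j+1$ and $N=\eps+\delta$. Put
$$
A=\frac{d-l+\delta}2,\qquad B=\frac{d-k+\eps}2,\qquad C=\frac{k+\eps}2,\qquad D=\frac{l+\delta}2,
$$
so that $A+B=\gamma$. What remains of the double integral in \eqref{N} is a multiple of
$$
\int_0^\infty\!\!\int_0^\infty\tau^{A+i-1}\upsilon^{B+i'-1}(\tau+\upsilon)^{\kappa-\gamma}e^{-\tau-\upsilon}\,d\tau\,d\upsilon=\frac{\Gamma(A+i)\Gamma(B+i')\Gamma(\kappa+i+i')}{\Gamma(\gamma+i+i')} .
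$$
Fubini's theorem applies, since $|\partial_x^3e^{-\tau x^2}|$ is bounded by a constant times $\tau^{3/2}e^{-\tau x^2/2}$, which reduces absolute convergence to the case $\eps=\delta=0$. Collecting the factors, we arrive at
\begin{equation}\label{N2}
kl\,Z_{k,l}\,t_{m,n}=\frac{2^{-j}\pi\,(j+1)!\,\Gamma(\kappa)}{\Gamma(\frac{j+3-\eps-\delta}2)}\,\frac{\Gamma(A)\Gamma(B)}{\Gamma(C)\Gamma(D)\Gamma(\gamma)}\,\mathcal S
\end{equation}
with
$$
\mathcal S=\sum_{i,i'}e_ie'_{i'}\frac{(A)_i(B)_{i'}(\kappa)_{i+i'}}{(C)_i(D)_{i'}(\gamma)_{i+i'}} .
$$

To separate the two summations, we use a device of Burchnall and Chaundy \cite{BC}, namely the identity
$$
\frac{(\kappa)_{i+i'}}{(\kappa)_i(\kappa)_{i'}(\gamma)_{i+i'}}=\sum_{s\ge0}w_s\frac{(-i)_s(-i')_s}{(\gamma)_{i+s}(\gamma)_{i'+s}} .
$$
This is the terminating very-well-poised ${}_5F_4$ summation \cite[Section 4.3]{B} with the parameters $\gamma-1,\gamma-\kappa,-i,-i'$. For fixed $s\le a$, the sum over $i$ becomes
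\begin{align*}
&\sum_{i=s}^a\frac{(-a)_i(a+\eps+\frac d2-1)_i(A)_i(-i)_s}{i!\,(C)_i(\gamma)_{i+s}}\\
&\quad=(-1)^s\frac{(-a)_s(a+\eps+\frac d2-1)_s(A)_s}{(C)_s(\gamma)_{2s}}\;
{}_3F_2\Big(\begin{matrix}s-a,\ a+\eps+\frac d2-1+s,\ A+s\\ C+s,\ \gamma+2s\end{matrix};1\Big).
\end{align*}
The series is balanced, because $A+\eps+\frac d2=C+\gamma$. By the Pfaff--Saalsch\"utz theorem \cite[Section 2.2]{B}, its value is
$$
\frac{(C-A)_{a-s}(B+s)_{a-s}}{(C+s)_{a-s}(\gamma+2s)_{a-s}} .
$$
Since $C-A=\frac{j+\eps-\delta}2$, the sum over $i$ equals
$$
(-1)^s\,\frac{(A)_s}{(B)_s}\,\frac{(B)_a}{(C)_a}\,X_s(a,\eps,\delta).
$$
In the sum over $i'$, the roles of $A$ and $B$ are interchanged. Hence
$$
\mathcal S=\frac{(B)_a(A)_b}{(C)_a(D)_b}\sum_sw_s\,X_s(a,\eps,\delta)\,X_s(b,\delta,\eps).
$$
We insert this into \eqref{N2} and note that $B+a=\frac{d-k+m}2$ and $C+a=\frac{k+m}2$, and similarly for $A+b$ and $D+b$. Division by the case $m=n=0$ gives \eqref{mult}.
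\end{proof}

The case $m=n=0$ of \eqref{N2} also provides the constant in \eqref{dens},
$$
Z_{k,l}=\frac{\sqrt\pi\,\Gamma(\frac j2+1)\Gamma(\frac{k-j}2)\Gamma(\frac{l-j}2)\Gamma(\frac{d+1}2)}{2\,\Gamma(\frac{d-j}2)\Gamma(\frac k2+1)\Gamma(\frac l2+1)} .
$$

For $n=0$ and $j\ge1$, the sum in \eqref{mult} has a single term. For both values of $\eps$, we have $\Gamma(\frac{j+\eps}2)\Gamma(\frac{j+3-\eps}2)=\Gamma(\frac j2)\Gamma(\frac{j+3}2)$, and thus
$$
t_{m,0}=\frac{\ell_m(k)}{\ell_m(j)} .
$$
On $H_m^d$, the Fourier operator $I_p$ of \cite{GHW} is multiplication by ${\rm i}^m/\ell_m(p)$, up to a factor independent of $m$. Since $\ell_m(d-k)=1/\ell_m(k)$, the numbers $t_{m,0}$ are proportional to the multipliers of $I_jI_{d-k}I^*$. The case $B=S^{d-1}$ of \eqref{main2} and of Theorem \ref{thmcrof} therefore gives a new proof of the kinematic formulas in \cite{GHW}; the constants are fixed by the total masses.

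For general $f_1\in H_m^d$ and $f_2\in H_n^d$, formula \eqref{main2} becomes
\begin{align}
\int_{G_d}\int_{S^{d-1}}&f_1(u)f_2(\rho^{-1}u)\,\Psi_j(K\cap gM,du)\,\mu(dg)\nonumber\\
&=\sum_{k+l=d+j}c_{k,l}\,t_{m,n}\int f_1\,d\Psi_k(K,\cdot)\int f_2\,d\Psi_l(M,\cdot),\label{harm}
\end{align}
where $t_{m,n}$ is given by \eqref{mult} for $j<k<d$ and is $1$ for $k\in\{j,d\}$. The coordinates of the translation invariant Minkowski tensors are integrals of polynomials with respect to $\Psi_j$. After these polynomials are decomposed into harmonics, \eqref{harm} evaluates the intersectional kinematic operators of \cite{BH} in every bi-rank. For example,
\begin{align*}
t_{2,2}&=\frac{(d-k)(d-l)}{kl}\cdot\frac{(d+1)j(j-2)-2d}{(d+1)(d-j)(d-j+2)},\\
t_{3,3}&=\ell_3(k)\,\ell_3(l)\,\frac{(j+1)(j-1)(j-3)}{(d-j)(d-j+2)(d-j+4)} .
\end{align*}
After renormalization, these are the coefficients of $\Phi_{k,2}\otimes\Phi_{l,2}$ and $\Phi_{k,3}\otimes\Phi_{l,3}$ in \cite[Theorem 4]{BH}.

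The zeros of $t_{3,3}$ at $j=1$ and $j=3$ persist in all odd degrees, since \eqref{mult} then contains the factor $1/\Gamma(\frac{j-3}2)$. Hence, for $j\in\{1,3\}$ with $j<d$, the left side of \eqref{harm} vanishes for all convex bodies $K,M$ and all odd continuous functions $f_1,f_2$. For $j\ge1$, none of the one-sided multipliers $t_{m,0}$, $m\ne1$, is zero, so this cancellation is visible only in the two-sided formula.

\begin{thebibliography}{99}

\bibitem{B} W.~N. Bailey, {\it Generalized Hypergeometric Series}, Cambridge University Press, 1935.

\bibitem{BH} A. Bernig and D. Hug, Kinematic formulas for tensor valuations, {\it J. Reine Angew. Math.} {\bf 736} (2018), 141--191.

\bibitem{BHO} L. Brauner, G.~C. Hofst\"atter and O. Ortega-Moreno, Lefschetz operators on convex valuations, arXiv:2402.14731.

\bibitem{BC} J.~L. Burchnall and T.~W. Chaundy, Expansions of Appell's double hypergeometric functions, {\it Quart. J. Math. Oxford} {\bf 11} (1940), 249--270.

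\bibitem{F} H. Federer, Curvature measures, {\it Trans. Amer. Math. Soc.} {\bf 93} (1959), 418--491.

\bibitem{Gl} S. Glasauer, A generalization of intersection formulae of integral geometry, {\it Geom. Dedicata} {\bf 68} (1997), 101--121.

\bibitem{GHW} P. Goodey, D. Hug and W. Weil, Kinematic formulas for area measures, {\it Indiana Univ. Math. J.} {\bf 66} (2017), 997--1018; arXiv:1507.03353.

\bibitem{HR} D. Hug and J. Rataj, Mixed curvature measures of translative integral geometry, arXiv:1606.04224.

\bibitem{HS} D. Hug and R. Schneider, Local tensor valuations, {\it Geom. Funct. Anal.} {\bf 24} (2014), 1516--1564.

\bibitem{HW1} D. Hug and J.~A. Weis, Kinematic formulae for tensorial curvature measures, arXiv:1612.08427.

\bibitem{HW2} D. Hug and J.~A. Weis, Integral geometric formulae for Minkowski tensors, arXiv:1712.09699.

\bibitem{HW3} D. Hug and J.~A. Weis, Crofton formulae for tensor-valued curvature measures, arXiv:1606.05131.

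\bibitem{McM} P. McMullen, Isometry covariant valuations on convex bodies, {\it Rend. Circ. Mat. Palermo (2) Suppl.} {\bf 50} (1997), 259--271.

\bibitem{R} J. Rataj, Translative and kinematic formulae for curvature measures of flat sections, {\it Math. Nachr.} {\bf 197} (1999), 89--101.

\bibitem{S} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{SW} R. Schneider and W. Weil, {\it Stochastic and Integral Geometry}, Springer, 2008.

\end{thebibliography}

\end{document}
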